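# Minimal time of observability of the Schrödinger equation on nilmanifolds of Heisenberg type and on the Grushin cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the observability of the Schrödinger equation driven by a sub-Laplacian. On a compact quotient of a group of Heisenberg type, with an analytic potential, we prove that a geometric control condition along the centre is enough for observability in the optimal time. This proves a conjecture of Fermanian Kammerer and Letrouit, whose theorem requires a second condition on horizontal lines. On the Grushin cylinder with Dirichlet conditions, we prove that every open set meeting the singular circle observes, and that the minimal time is the length of the longest unobserved arc of this circle. This was known for horizontal strips. Both times are sharp up to the distinction between a set and its closure. The proofs combine uniform spectral gaps, obtained by the factorization method, with a classification of the bounded windows of the joint spectrum of the sub-Laplacian and the vertical derivatives.

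## 1 Introduction

This paper determines from which open sets, and in how much time, one can observe the subelliptic Schrödinger equation
$$i\partial_tu=(H+V)u,\qquad u(0)=f\in L^2(M).\tag{S}$$
Here $H$ is a nonnegative sub-Laplacian on a compact space $M$, and $V$ is a real potential.

Sharp times are known in two models, each under a restriction on the observation set. On nilmanifolds of Heisenberg type, Fermanian Kammerer and Letrouit [8] assume that the set meets every horizontal line, and they conjecture that this assumption can be dropped. On the Grushin cylinder, Burq and Sun [6] treat horizontal strips. We remove both restrictions, by

- (a) proving the conjecture of [8], for all groups of Heisenberg type and all real analytic potentials;
- (b) computing the minimal time on the Grushin cylinder for general open sets.

Our starting point is Vanlaere's work [23] on the singular Grushin *heat* equation. He computes its minimal time from two estimates on the Fourier components, both uniform in all parameters: a spectral gap given by a ladder operator, and a lower bound for the eigenfunctions in the control region. We use the same two estimates, with nonharmonic Fourier series in the time and vertical variables in place of the moments method. The exact constant in the gap matters here: it excludes a resonance along the geodesics that graze the boundary of the cylinder.

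### 1.1 Setting and main results

**Nilmanifolds.** Let $\mathfrak g=\mathfrak v\oplus\mathfrak z$ be a Euclidean Lie algebra with $\mathfrak z$ central, $[\mathfrak v,\mathfrak v]\subset\mathfrak z$, $\dim\mathfrak v=2d$ and $\dim\mathfrak z=p\ge1$. For $\zeta\in\mathfrak z$, define $J_\zeta$ on $\mathfrak v$ by $\langle J_\zeta\xi,\xi'\rangle=\langle\zeta,[\xi,\xi']\rangle$. We assume that $\mathfrak g$ is of Heisenberg type, that is, $J_\zeta^2=-|\zeta|^2$.

Let $G$ be the simply connected group, $\Gamma$ a lattice in $G$, and $M=\Gamma\backslash G$. We set $H=-\sum X_j^2$, where the left-invariant fields $X_j$ form an orthonormal basis of $\mathfrak v$. The potential $V$ is real-valued and real analytic.

The group $\Gamma$ meets the centre in a lattice and projects onto a lattice of $\mathfrak v$ [7, Chapter 5]. Hence a flat torus $\mathbb T^p$, a quotient of $\mathfrak z$, acts freely on $M$ by $q\cdot y=q\exp y$. We put $\Sigma=M$.

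**Grushin cylinder.** Here $M=(-1,1)\times\mathbb T$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$. The operator is $H=-\partial_x^2-x^2\partial_y^2$ with Dirichlet conditions, and $V=0$. The circle acts by translation in $y$, again denoted $q\cdot y$. We put $d=p=1$ and $\Sigma=\{0\}\times\mathbb T$.

**Definition 1.1.** An open set $\omega\subset M$ *observes in time $T$* if there is $C$ such that all solutions of (S) satisfy
$$\|f\|_{L^2(M)}^2\le C\int_0^T\!\!\int_\omega|u|^2.\tag{1.1}$$
We denote by $T(\omega)\in[0,\infty]$ the infimum of such times.

By duality, (1.1) is equivalent to exact controllability with controls in $L^2((0,T)\times\omega)$.

A *vertical segment* of length $l$ is a path $s\in[0,l]\mapsto q\cdot(se)$, with $q\in\Sigma$ and $|e|=1$. For $O\subset M$, let $L(O)\in[0,\infty]$ be the supremum of the lengths of the vertical segments that avoid $O$, with $\sup\emptyset=0$.

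**Theorem 1.2.** *On a nilmanifold of Heisenberg type, with $V$ real analytic, every open set $\omega$ satisfies*
$$L(\overline\omega)/d\le T(\omega)\le L(\omega)/d.$$

The lower bound is due to [8], where the equation is written with $H/2$. The upper bound is proved there when, in addition, $\omega$ meets every line $q\exp(\mathbb R\xi)$ with $\xi\in\mathfrak v\setminus\{0\}$. This is their Assumption (A). For example, the complement of a thin closed tube around a periodic horizontal line violates (A), and Theorem 1.2 shows that it observes.

**Theorem 1.3.** *On the Grushin cylinder, every open set $\omega$ satisfies*
$$L(\overline\omega)\le T(\omega)\le L(\omega).$$

Thus $T(\omega)$ is finite if $\omega$ meets the singular circle, and infinite if $\overline\omega$ does not. A disc of radius $\varepsilon<1$ centred on that circle has $T(\omega)=2\pi-2\varepsilon$.

**Remark 1.4.** The two bounds agree for the $\varepsilon$-neighbourhood $\omega_\varepsilon$ of any set, except for countably many $\varepsilon$. Indeed $\varepsilon\mapsto L(\omega_\varepsilon)$ is monotone, and $\overline{\omega_\varepsilon}\subset\omega_{\varepsilon'}$ when $\varepsilon<\varepsilon'$. On the cylinder they also agree whenever $\omega\cap\Sigma$ is dense in $\overline\omega\cap\Sigma$. We do not determine $T(\omega)$ when the bounds differ, and we do not discuss the critical time.

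### 1.2 State of the art

For the Riemannian Schrödinger equation, the geometric control condition gives observability in any time [15]. On flat tori every nonempty open set observes. This was first proved with lacunary Fourier series [9, 11, 12], and then with two-microlocal measures [3], which also apply to the disc [2] and to other integrable systems [1].

Subelliptic waves are never observable [18]. The subelliptic Schrödinger equation is the critical case, in which wave packets cross the degenerate directions at finite speed. Besides [6, 8], resolvent estimates for Grushin operators were obtained in [4, 19]. Recently, Boulard, Hayat and Trélat [5, Corollary on Schrödinger observability] proved that an unobserved arc of the singular circle gives a lower bound on the time, on analytic almost-Riemannian surfaces. To our knowledge, the upper bounds of Theorems 1.2 and 1.3 are new.

Several ideas below come from elsewhere:

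- Theorem 3.2 is the first-order version of the gap in [23, Section 3.2], which was also found in [10].
- The energy method of Section 3.3 follows [23] and [13].
- The nested windows of Lemma 4.1 come from the theory of limit operators [20].
- Lemma 4.2 extends Haraux's filtering device [9] to analytic potentials. That high-frequency observability propagates analyticity was exploited in [14].
- That a magnetic field prevents concentration on rational directions, as in Lemma 5.3, was observed on the torus in [21]; see also [16].

### 1.3 Structure of the paper

Section 2 presents the strategy and states two intermediate propositions. Section 3 contains the spectral estimates, and Section 4 proves the two propositions. The upper bounds of Theorems 1.2 and 1.3 are proved in Sections 5 and 6, and the lower bounds in Section 7.

## 2 Proof strategies

### 2.1 Fourier decomposition and weights

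We give $\mathbb T^p$ its probability measure $dy$ and denote its dual lattice by $\mathcal N$. Then $L^2(M)=\bigoplus_{n\in\mathcal N}L^2_n$, where $L^2_n$ consists of the functions satisfying $f(q\cdot y)=e^{in\cdot y}f(q)$. Let $Z=-i\partial_y$, so that $Z=n$ on $L^2_n$.

The operators $H$ and $Z$ commute. We denote their joint spectrum by $\Lambda\subset\mathbb R\times\mathcal N$, and the eigenspace of $\lambda=(\sigma,n)$ by $E_\lambda$. Lemma 3.1 and Theorem 3.2 give the uniform gap
$$(\sigma,n),(\sigma',n)\in\Lambda,\quad\sigma\ne\sigma'\quad\Longrightarrow\quad|\sigma-\sigma'|\ge2|n|.\tag{2.1}$$
By analyticity, the vertical Fourier components $V_m\in L^2_m$ of $V$ satisfy, for some $a>0$,
$$\|V_m\|_\infty\le Ce^{-a|m|}.\tag{2.2}$$

In Sections 2 to 6 we fix $T>L(\omega)/d$. Every vertical segment of length $dT$ meets $\omega$, and by compactness a single compact subset of $\omega$ meets them all. We can therefore choose $0\le\chi_1\le\chi\le1$ in $C_c^\infty(\omega)$, with $\chi=1$ on an open neighbourhood $\omega_1$ of $\operatorname{supp}\chi_1$, and $c_0>0$ such that
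$$\frac1{dT}\int_0^{dT}\chi_1(q\cdot se)\,ds\ge c_0\qquad(q\in\Sigma',\ |e|=1).\tag{2.3}$$
Here $\Sigma'=M$ on a nilmanifold, and $\Sigma'=[-\delta_0,\delta_0]\times\mathbb T$ on the cylinder, for some small $\delta_0>0$.

Let $\rho\in C^\infty(\mathbb R)$ be positive on $(0,T)$, zero elsewhere, and of integral $1$. For a weight $\psi\ge0$ and a set $U$, we write
$$\|u\|_\psi^2=\int\rho(t)\int_M\psi|u|^2\,dq\,dt,\qquad\|u\|_U=\|u\|_{\mathbf 1_U}.$$
A norm without subscript is that of $L^2(M)$, or an operator norm.

### 2.2 Spectral windows

From now on, a *sequence* means $\lambda_\nu=(\sigma_\nu,n_\nu)\in\Lambda$ with $|n_\nu|\to\infty$. Its windows are
$$W_\nu(R)=\{\lambda-\lambda_\nu:\ \lambda\in\Lambda,\ |\lambda-\lambda_\nu|\le R\},\qquad\mathcal H_\nu(R)=\bigoplus_{|\lambda-\lambda_\nu|\le R}E_\lambda.$$
We write $(s,m)$ for the points of $W_\nu(R)$.

By (2.1), for fixed $R$ and large $\nu$, each $m$ occurs at most once in $W_\nu(R)$. The components of $f\in\mathcal H_\nu(R)$ are then orthogonal in $L^2(\Sigma')$. Hence
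$$\|f\|_{L^2(\Sigma')}^2\ge c_1\|f\|^2,\tag{2.4}$$
where $c_1=1$ on a nilmanifold, and $c_1>0$ is given by Proposition 3.3 on the cylinder.

**Definition 2.1.** A sequence is *observed* if there is $c>0$ with the following property: for every $R$ and all large $\nu$, the solutions of (S) with $f\in\mathcal H_\nu(R)$ satisfy $\|u\|_\chi\ge c\|f\|$.

The constant $c$ may depend on the sequence, but not on $R$.

**Proposition 2.2.** *If every sequence has an observed subsequence, then (1.1) holds.*

We shall meet three kinds of sequences. In the next definition, the stated property must hold for every fixed $R$ as $\nu\to\infty$, with data independent of $R$.

**Definition 2.3.** A sequence is

- *static* if there is $c>0$ such that $\int\chi|f|^2\ge c\|f\|^2$ on $\mathcal H_\nu(R)$;
- *of transport type* if $\sigma_\nu=(2k+d)|n_\nu|+o(1)$ for a fixed $k\in\mathbb N=\{0,1,\dots\}$, $n_\nu/|n_\nu|\to e$, and $s=w\cdot m+o(1)$ on $W_\nu(R)$, where $w=(2k+d)e$;
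- *dispersive* if $s=\ell(m)+Q(m)+o(1)$ on $W_\nu(R)$, where $\ell$ is a linear form and $Q$ is a nondegenerate quadratic form on $\mathbb R^p$.

Suppose that for some unit vector $e$, every $R$ and all large $\nu$,
$$m\cdot e=0\quad\text{on }W_\nu(R).\tag{2.5}$$
Then the sequence is static. Indeed, for $f\in\mathcal H_\nu(R)$ the modulus $|f|$ is invariant under translation along $e$, so that (2.3) and (2.4) apply.

**Proposition 2.4.** *Static sequences, sequences of transport type and dispersive sequences are observed.*

The upper bounds are thereby reduced to a spectral question: does every sequence have a subsequence of one of these three kinds? Only the transport type uses the size of $T$.

## 3 Uniform spectral estimates

### 3.1 Landau levels on nilmanifolds

**Lemma 3.1.** *Let $n\neq0$. On $L^2_n$ we have $[H,X]=2iJ_nX$ for $X\in\mathfrak v$, and the spectrum of $H$ is contained in $\{(2k+d)|n|:k\in\mathbb N\}$.*

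*Proof.* On $L^2_n$ we have $[X,X']=i\langle J_nX,X'\rangle$, which gives the commutator.

Choose an orthonormal basis $X_j,\ Y_j=J_{n/|n|}X_j$ $(1\le j\le d)$ of $\mathfrak v$, and set $A_j=X_j-iY_j$. Then
$$H=\sum_jA_j^*A_j+d|n|,\qquad[H,A_j]=-2|n|A_j.$$
So every eigenvalue is at least $d|n|$. If an eigenfunction has eigenvalue $\sigma>d|n|$, some $A_j$ maps it to a nonzero eigenfunction with eigenvalue $\sigma-2|n|$. The descent must end at $d|n|$. ∎

### 3.2 A uniform spectral gap on the cylinder

For $\eta\ge0$, let $\mu_0(\eta)<\mu_1(\eta)<\cdots$ be the Dirichlet eigenvalues of $-\partial_x^2+\eta^2x^2$ on $(-1,1)$. Let $\phi_k$ be real normalized eigenfunctions; each is even or odd. On the cylinder, $\Lambda=\{(\mu_k(|n|),n)\}$. Comparison of quadratic forms gives
$$\mu_k(\eta)\ge\eta,\qquad0\le\mu_k(\eta)-\tfrac{\pi^2}4(k+1)^2\le\eta^2.\tag{3.1}$$

**Theorem 3.2.** *For all $\eta\ge0$ and $k\in\mathbb N$, we have $\mu_{k+1}(\eta)-\mu_k(\eta)\ge2\eta$.*

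*Proof.* Let $v=\phi_{k+1}'+\eta x\phi_{k+1}$. It solves $-v''+\eta^2x^2v=(\mu_{k+1}-2\eta)v$.

The function $\phi_{k+1}$ has $k+3$ simple zeros in $[-1,1]$, at which $v=\phi_{k+1}'$ alternates in sign. Hence $v$ has at least $k+2$ zeros in $(-1,1)$. These delimit $k+1$ intervals. The restrictions of $v$ to these intervals span a subspace of $H_0^1$ of dimension $k+1$, on which the Rayleigh quotient equals $\mu_{k+1}-2\eta$. The min-max principle concludes. ∎

### 3.3 Uniform localization of eigenfunctions

Write $\mu=\mu_k(\eta)$ and $\phi=\phi_k$, and set
$$\mathcal E=\phi'^2+(\mu-\eta^2x^2)\phi^2,\qquad B=B_k=\phi'(1)^2.$$
Since $\mathcal E'=-2\eta^2x\phi^2$, the even function $\mathcal E$ decreases on $[0,1]$ to the value $B>0$.

The equation gives $\int_0^1\mathcal E=\|\phi'\|^2=\mu-\eta^2\|x\phi\|^2$, and an integration by parts gives $\int_0^1\mathcal E=B+\eta^2\|x\phi\|^2$. Together with the Feynman–Hellmann formula, this yields
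$$B\le\mu,\qquad\frac\mu2\le\int_0^1\mathcal E\le\mu,\qquad\mu_k'(\eta)=2\eta\|x\phi\|^2=\frac{\mu-B}\eta\quad(\eta>0).\tag{3.2}$$

**Proposition 3.3.** *For every $\delta\in(0,1)$ there is $c_1>0$ such that $\int_{-\delta}^\delta\phi_k^2\ge c_1$ for all $\eta$ and $k$.*

*Proof.* Take $\theta\in C_c^\infty(-\delta,\delta)$ with $0\le\theta\le1$ and $\theta=1$ on $[-\delta/2,\delta/2]$. The monotonicity of $\mathcal E$ and (3.2) give $\int\theta\mathcal E\ge\delta\mu/2$. On the other hand,
$$\int\theta\mathcal E=\int\Big(2\theta(\mu-\eta^2x^2)+\tfrac12\theta''\Big)\phi^2\le(2\mu+C_\delta)\int_{-\delta}^\delta\phi^2.$$
We conclude with $\mu\ge\pi^2/4$. ∎

### 3.4 Some estimates on the eigenvalues

Set $r=\eta/\sqrt\mu$. The turning point $1/r$ reaches the boundary when $r=1$. Let $F(r)=\int_{-1}^1\sqrt{1-r^2x^2}\,dx$.

**Proposition 3.4.** *Let $\varepsilon>0$. The following hold as $\eta\to\infty$, uniformly in $k$.*

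1. *If $r\ge1+\varepsilon$, then $\operatorname{dist}(\mu,\eta(2\mathbb N+1))\to0$.*
2. *If $r\le1-\varepsilon$, then $\sqrt\mu\,F(r)=\pi(k+1)+\mu^{-1/2}g(r)+O(\mu^{-1})$, where $g$ is continuous on $[0,1)$.*
3. *If $r\to1$, then, for an absolute constant $c>0$,*
$$\mu_k'(\eta)=\eta(1+o(1)),\qquad\mu_k'(\eta)\le\eta-c\,\eta^{1/3},\qquad\mu_{k+1}-\mu_k=2\eta(1+o(1)).$$

*Proof of 1.* Fix $1/(1+\varepsilon)<x_0<x_1<x_2<1$. For $|x|\ge x_0$ we have $\eta^2x^2-\mu\ge c\eta^2$. If $\theta$ is smooth and vanishes for $|x|\le x_0$, then
$$\|(\theta\phi)'\|^2+c\eta^2\|\theta\phi\|^2\le\|\theta'\phi\|^2.$$
One application shows that $\phi=O(1/\eta)$ in $L^2(|x|>x_1)$. A second one shows that $\phi=O(1/\eta)$ in $H^1(|x|>x_2)$. Cutting off $\phi$ between $x_2$ and $1$, we obtain a quasimode of the harmonic oscillator on $\mathbb R$, with error $O(1/\eta)$.

*Proof of 2.* Let $\alpha=\sqrt{1-r^2x^2}$, $z=\int_{-1}^x\alpha$ and $v=\alpha^{1/2}\phi$. Then
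$$v_{zz}+(\mu-\mathcal W)v=0\quad\text{on }[0,F(r)],$$
with Dirichlet conditions, where $\mathcal W=\alpha^{-1/2}(\alpha^{1/2})_{zz}$ is smooth in $(r,z)$.

Define the Prüfer angle by $\tan\vartheta=\sqrt\mu\,v/v_z$. It goes from $0$ to $\pi(k+1)$ and satisfies $\vartheta'=\sqrt\mu-\mu^{-1/2}\mathcal W\sin^2\vartheta$. Moreover,
$$\cos2\vartheta=\tfrac12\mu^{-1/2}(\sin2\vartheta)'+O(\mu^{-1}),$$
so that $\int\mathcal W\cos2\vartheta=O(\mu^{-1/2})$ after an integration by parts. The claim follows with $g=\frac12\int\mathcal W$.

*Proof of 3.* Put $\Delta=\mu-\eta^2=o(\eta^2)$.

*First step: the boundary value.* We show that
$$B=o(\eta^2),\qquad B-\Delta\ge c\,\eta^{4/3}.\tag{3.3}$$
By (3.2), $\mu_k'=\eta-(B-\Delta)/\eta$, so (3.3) gives the first two assertions.

Let $x_*$ be the largest $x\in[0,1]$ with $\mu-\eta^2x^2\ge\eta^{4/3}$. Then $x_*\to1$. On $[0,x_*]$, set
$$b=\sqrt{\mu-\eta^2x^2},\qquad\beta=\eta^2x/b^3,\qquad\mathcal F=\mathcal E/b.$$
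The function $\beta$ is increasing with values in $[0,1]$. We have $|\phi\phi'|\le\mathcal F/2$ and $\mathcal F'=\beta(\phi\phi')'$. Thus $\tilde{\mathcal F}=\mathcal F-\beta\phi\phi'$ lies between $\mathcal F/2$ and $3\mathcal F/2$, and $|\tilde{\mathcal F}'|\le\beta'\tilde{\mathcal F}$.

It follows that $\mathcal F$ varies by a bounded factor on $[0,x_*]$. By (3.2), $\mathcal E(0)\ge\mu/2$ and $\mathcal E(1/2)\le2\mu$. Hence $\mathcal F\asymp\eta$, and
$$\mathcal E(x_*)\asymp\eta\,\max(\Delta,\eta^{4/3})^{1/2}.$$
Since $B\le\mathcal E(x_*)$, we obtain $B=o(\eta^2)$. For the lower bound there are three cases.

- If $\Delta\ge\eta^{4/3}$, then $x_*=1$ and $B\ge c\eta\sqrt\Delta$. This dominates $\Delta$ and is at least $c\eta^{5/3}$.
- If $\Delta\le-\eta^{4/3}$, then $B-\Delta\ge\eta^{4/3}$.
- If $|\Delta|\le\eta^{4/3}$, then $1-x_*\le2\eta^{-2/3}$. On $[x_*,1]$, the energy $\mathcal E_1=\phi'^2+\eta^{4/3}\phi^2$ satisfies $|\mathcal E_1'|\le2\eta^{2/3}\mathcal E_1$. It equals $\mathcal E(x_*)$ at $x_*$ and $B$ at $1$. Therefore $B\ge c\eta^{5/3}$.

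This proves (3.3).

*Second step: the gap.* In view of Theorem 3.2, suppose for contradiction that $\mu_{k+1}-\mu_k\ge(2+\varepsilon')\eta$ along a subsequence, with $\varepsilon'>0$.

We now use the raising operator. The function $v=-\phi_k'+\eta x\phi_k$ solves the equation at energy $E=\mu_k+2\eta$. It satisfies $\|v\|^2=\mu_k+\eta$ and $v(\pm1)^2=B_k$. Green's formula and (3.2) give
$$|\mu_l-E|\,|\langle v,\phi_l\rangle|\le2\sqrt{B_kB_l}\le2\sqrt{B_k\mu_l}.$$
By Theorem 3.2 and our assumption, $|\mu_l-E|\ge c\eta(1+|l-k|)$ for every $l$. We use this bound when $\mu_l\le2E$. When $\mu_l>2E$, we use $|\mu_l-E|\ge\mu_l/2$ and (3.1). This gives
$$\mu_k\le\|v\|^2\le4B_k\sum_l\frac{\mu_l}{(\mu_l-E)^2}\le CB_k=o(\eta^2),$$
a contradiction. ∎

## 4 From spectral windows to observability: proof of Propositions 2.2 and 2.4

Set $P=H+V$. The commutators $[Z,V]$ are bounded, and $\|(P-\sigma_\nu)u(t)\|$ is conserved. Hence, for a unit vector $f\in\mathcal H_\nu(R)$ and $0\le t\le T$,
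$$\|(H-\sigma_\nu)u(t)\|+\|(Z-n_\nu)u(t)\|\le C_R,\qquad\|(1-\Pi')u(t)\|\le C_R/R'.\tag{4.1}$$
Here and below, $\Pi'$ is the projector onto $\mathcal H_\nu(R')$, with $R'\ge R$.

We need four technical lemmas, which are proved in Section 4.2.

**Lemma 4.1.** *Let $\mathbf A$ be a $(p+1)$-tuple of commuting self-adjoint operators with pure point joint spectrum. Let $\mathcal G$ be a bounded self-adjoint operator with $\|[\mathcal G,e^{i\tau\cdot\mathbf A}]\|\le K|\tau|$ for all $\tau$, where $K>0$. Put $\gamma=\inf\operatorname{spec}\mathcal G$.*

*For each integer $J\ge1$ there is a joint eigenvalue $\lambda$ with the following property. For every $1\le j\le J$, some unit vector $f_j$, spectrally supported within distance $2^{j+1}$ of $\lambda$, satisfies*
$$\langle\mathcal Gf_j,f_j\rangle\le\gamma+C_pK2^{-j}.$$

**Lemma 4.2.** *Let $(\psi,U)$ be $(\chi,\omega)$ or $(\chi_1,\omega_1)$. Let $\mathcal H$ be a closed sum of spaces $E_\lambda$, with projector $\Pi$. For $f\in\mathcal H$, put $\tilde u(t)=e^{-it(H+\Pi V\Pi)}f$. Let $n_0\in\mathcal N$, and let $\Pi_N$ be the projector onto the frequencies $|n-n_0|\le N$. Assume that, for some $K$ and $N$,*

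1. *$\|f\|\le K\|\tilde u\|_\psi$ whenever $\Pi_Nf=0$;*
2. *on the cylinder only, $\|f\|\le K\|\tilde u\|_{\Sigma'}$ whenever $\Pi_Nf=f$.*

*Then $\|f\|\le K'\|\tilde u\|_U$ for all $f\in\mathcal H$. The constant $K'$ depends on $K$ and $N$, but not on $\mathcal H$ or $n_0$.*

**Lemma 4.3.** *For a sequence of transport type, a fixed $R$, and unit vectors $f_\nu\in\mathcal H_\nu(R)$, the solutions $u_\nu$ of (S) satisfy*
$$\sup_{0\le t\le T}\int_M\big(|u_\nu(t,q\cdot tw)|-|f_\nu(q)|\big)^2dq\to0.$$

**Lemma 4.4.** *Let $S=\ell+Q$ with $Q$ nondegenerate, and let $\rho_1\in C_c^\infty(\mathbb R)$ be a probability density. There is $N$ such that, for all $q\in\Sigma'$ and $(a_m)\in\ell^2(\mathcal N)$,*
$$\iint\rho_1(t)\chi_1(q\cdot y)\Big|\sum_{|m|>N}a_me^{i(m\cdot y-S(m)t)}\Big|^2dy\,dt\ge\frac{c_0}2\sum_{|m|>N}|a_m|^2.$$

### 4.1 Proof of the propositions

*Proof of Proposition 2.2.* Let
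$$\mathcal G=\int\rho(t)\,e^{itP}\chi\,e^{-itP}dt,\qquad\text{so that}\qquad\langle\mathcal Gf,f\rangle=\|u\|_\chi^2.$$
Conjugation by $e^{isP}$ changes $\mathcal G$ by at most $|s|\|\rho'\|_{L^1}$ in norm, and $\|e^{isP}-e^{isH}\|\le|s|\|V\|_\infty$. A vertical translation by $y$ changes $V$ and $\chi$ by $O(|y|)$ in the uniform norm. Thus $\mathcal G$ satisfies the hypothesis of Lemma 4.1 with $\mathbf A=(H,Z)$. So do its compressions $\mathcal G_N$ to the frequencies $|n|>N$, with the same $K$.

Suppose that $\inf\operatorname{spec}\mathcal G_\nu\le1/\nu$ for every $\nu$. Lemma 4.1, applied with $J=\nu$, gives a sequence $\lambda_\nu$ with $|n_\nu|>\nu$. For each $j\le\nu$, some unit vector of $\mathcal H_\nu(2^{j+1})$ satisfies
$$\|u\|_\chi^2\le1/\nu+C2^{-j}.$$
Since $j$ is arbitrary, no subsequence is observed, contrary to our assumption. Hence hypothesis 1 of Lemma 4.2 holds for some $N$, with $\mathcal H=L^2(M)$, $n_0=0$ and $\psi=\chi$.

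On the cylinder we must also check hypothesis 2. Different frequencies $n$ are orthogonal in $L^2(\Sigma')$, so we may fix one of them. By (3.1), the gaps $\mu_{k+1}(|n|)-\mu_k(|n|)$ tend to infinity with $k$. For strictly increasing sequences with this property, the Ingham–Haraux theorem [9] states that
$$\sum|a_k|^2\le C_I\int_I\Big|\sum a_ke^{-i\mu_kt}\Big|^2dt$$
on every interval $I$. We apply it for each $|x|\le\delta_0$, integrate in $x$, and use Proposition 3.3.

Lemma 4.2 now gives (1.1). ∎

*Proof of Proposition 2.4.*

*Static case.* Apply the static inequality to $\Pi'u(t)$, and take $R'$ large in (4.1).

*Transport case.* Since $|w|\ge d$, it follows from (2.3) that $\int\rho(t)\chi(q\cdot tw)\,dt$ has a positive lower bound on $\Sigma'$. We conclude with Lemma 4.3 and (2.4).

*Dispersive case.* Put $\beta=\sqrt{c_0c_1}$. Choose $0<\tau<T/2$ with $2\tau\|V\|_\infty\le\beta/4$, and a smooth probability density $\rho_1$ supported in $[\tau,2\tau]$. Let $N$ be given by Lemma 4.4.

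Fix $R'$. Let $f=\sum_{|m|>N}f_m\in\mathcal H_\nu(R')$, with $f_m\in L^2_{n_\nu+m}$. Then
$$|e^{-itH}f(q\cdot y)|=\Big|\sum f_m(q)\,e^{i(m\cdot y-(S(m)+o(1))t)}\Big|.$$
We apply Lemma 4.4 for each $q\in\Sigma'$, integrate in $q$, and use (2.4). This gives
$$\Big(\iint\rho_1\chi_1|e^{-itH}f|^2\Big)^{1/2}\ge\big(\beta/\sqrt2-o(1)\big)\|f\|.$$
On $[0,2\tau]$, the function $\tilde u=e^{-it(H+\Pi'V\Pi')}f$ differs from $e^{-itH}f$ by at most $\beta\|f\|/4$. Also $\rho_1\le C\rho$.

Thus, for large $\nu$, hypothesis 1 of Lemma 4.2 holds with $\mathcal H=\mathcal H_\nu(R')$, $n_0=n_\nu$ and $\psi=\chi_1$. Hypothesis 2 is (2.4). Neither $K$ nor $N$ depends on $R'$ or $\nu$. Therefore, for large $\nu$,
$$\|f\|\le K'\|\tilde u\|_{\omega_1}\le K'\|\tilde u\|_\chi\qquad\big(f\in\mathcal H_\nu(R')\big).$$

Finally, let $f\in\mathcal H_\nu(R)$. The function $\Pi'u$ solves the equation of $\tilde u$ with the source term $\Pi'V(1-\Pi')u$. By (4.1), $\|u(t)-\tilde u(t)\|\le C_R\|f\|/R'$. Taking $R'$ large in terms of $R$, we obtain $\|f\|\le2K'\|u\|_\chi$. ∎

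### 4.2 Proof of the technical lemmas

*Proof of Lemma 4.1.* Let $\theta$ be real, smooth and supported in the unit ball, with $\int\theta^2=1$. For $R>0$ and $\lambda'\in\mathbb R^{p+1}$, set
$$\theta_{\lambda'}=R^{-(p+1)/2}\,\theta\big((\mathbf A-\lambda')/R\big).$$
Then $\int\|\theta_{\lambda'}f\|^2d\lambda'=\|f\|^2$. Write $\theta_{\lambda'}$ as a Fourier integral of the operators $e^{i\tau\cdot\mathbf A}$. Plancherel's formula in $\lambda'$ gives
$$\int\|[\mathcal G,\theta_{\lambda'}]f\|^2d\lambda'\le K^2R^{-2}\|\nabla\theta\|_{L^2}^2\|f\|^2.$$
Hence, if $f\neq0$ and $\|(\mathcal G-\gamma)f\|\le\varepsilon\|f\|$, then some nonzero $g=\theta_{\lambda'}f$ satisfies
$$\|(\mathcal G-\gamma)g\|\le(\varepsilon+CK/R)\|g\|.$$
The spectral support of $g$ lies in that of $f$, and in a ball of radius $R$.

Start from $\varepsilon=K2^{-J}$ and repeat this step with $R=2^J,2^{J-1},\dots,2$. We obtain vectors $f_J,\dots,f_1$ with nested spectral supports, and the errors form a geometric series. Take $\lambda$ in the spectral support of $f_1$. ∎

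*Proof of Lemma 4.2.* We write $m=n-n_0$ and denote the evolution group by $\mathcal S(t)$.

*First step: a weak estimate.* Hypothesis 1 gives $\|f\|\le C(\|\tilde u\|_\psi+\|\Pi_Nf\|)$. We claim that, for some $N'\ge N$,
$$\|f\|\le K_1\big(\|\tilde u\|_\psi+\|\Pi_{N'}\tilde u\|_{\Sigma'}\big).\tag{4.2}$$
On the cylinder, this follows from hypothesis 2 with $N'=N$.

On a nilmanifold, $[Z,\Pi V\Pi]$ is bounded, so $\|(1-\Pi_{N'})\mathcal S(t)\Pi_N\|\le C(N+1)/N'$ on $[0,T]$. Taking adjoints, we get
$$\|\Pi_Nf\|\le\|\Pi_{N'}\tilde u(t)\|+C(N+1)\|f\|/N'.$$
We integrate against $\rho$ and take $N'$ large to obtain (4.2).

*Second step: a family of multipliers.* Choose $r_0>0$ so that $q\cdot y\in U$ whenever $q\in\operatorname{supp}\psi$ and $|y|\le r_0$. For $\delta>0$ and $J\ge1$, set $h=r_0/J$ and
$$D_h(m)=\sum_{i=1}^p\frac4{h^2}\sin^2\frac{hm_i}2,\qquad\Phi_J(m)=\sum_{j=0}^J\frac{\big(\delta^2D_h(m)\big)^j}{(2j)!}.$$
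The multiplier $D_h$ is a second difference operator of step $h$. So $\Phi_J$ is a finite combination of translations of size at most $r_0$, and
$$\|\Phi_J\tilde u\|_\psi\le C_J\|\tilde u\|_U.\tag{4.3}$$
Moreover, $1\le\Phi_J(m)\le\cosh(\delta|m|)$, and $\Phi_J(m)\to\cosh(\delta|m|)$ as $J\to\infty$.

The function $\sqrt{D_h}$ is $1$-Lipschitz. For $z\ge0$ we have
$$\frac{z^{2j-1}}{(2j-1)!}\le\frac{z^{2j-2}}{(2j-2)!}+\frac{z^{2j}}{(2j)!}.$$
Hence $\log\Phi_J$ is $2\delta$-Lipschitz. By (2.2), for $\delta\le a/4$,
$$\|\Phi_JV\Phi_J^{-1}-V\|\le\sum_m\|V_m\|_\infty\big(e^{2\delta|m|}-1\big)\le C\delta.$$
Since $\Phi_J$ commutes with $H$ and $\Pi$, Gronwall's lemma gives, on $[0,T]$,
$$\|\Phi_J\tilde u(t)-\mathcal S(t)\Phi_Jf\|\le C\delta\|\Phi_Jf\|.$$
We apply (4.2) to $\Phi_Jf$ and fix $\delta$ small, independently of $J$. Then $\|\Phi_J\tilde u(t)\|\le2\|\Phi_Jf\|$, and
$$\|\Phi_Jf\|\le2K_1\big(C_J\|\tilde u\|_U+\cosh(\delta N')\,\|\Pi_{N'}\tilde u\|_{\Sigma'}\big).\tag{4.4}$$

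*Third step: the low frequencies.* We claim that for every $\varepsilon>0$ there is $J$ such that, for all $q\in\Sigma'$ and $v\in L^2(\mathbb T^p)$,
$$\|\Pi_{N'}v\|^2\le\varepsilon^2\|\Phi_Jv\|^2+J\int\psi(q\cdot y)|v(y)|^2dy.\tag{4.5}$$
In this inequality the multipliers act on the Fourier variable $m$ of $v$.

If the claim fails, there are $q_J$ and $v_J$ with $\|\Pi_{N'}v_J\|=1$ for which the right-hand side is less than $1$. Along a subsequence, $q_J\to q$ and $v_J\rightharpoonup v$, with $\|\Pi_{N'}v\|=1$. By Fatou's lemma, $\sum\cosh^2(\delta|m|)|\hat v(m)|^2<\infty$, so $v$ is analytic. It vanishes on $\{y:\psi(q\cdot y)>0\}$, which is nonempty by (2.3). So $v=0$, a contradiction.

Apply (4.5) to $v(y)=e^{-in_0\cdot y}\tilde u(t,q\cdot y)$, and integrate in $t$ and $q\in\Sigma'$. This gives
$$\|\Pi_{N'}\tilde u\|_{\Sigma'}\le2\varepsilon\|\Phi_Jf\|+\sqrt J\,\|\tilde u\|_U.$$
For small $\varepsilon$, the first term is absorbed in (4.4). The lemma follows, since $\|f\|\le\|\Phi_Jf\|$. ∎

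*Proof of Lemma 4.3.* We drop the index $\nu$ from $u_\nu$. On $\mathcal H_\nu(R')$ we have $H=\sigma_\nu+w\cdot(Z-n_\nu)+o(1)$. Therefore
$$\big(i\partial_t-\sigma_\nu-w\cdot(Z-n_\nu)-V\big)\Pi'u=V(1-\Pi')u-(1-\Pi')Vu+o(1).$$
The first term on the right is $O(C_R/R')$ by (4.1). The second vanishes on the cylinder.

On a nilmanifold, the horizontal derivatives of $u$ are $O(|n_\nu|^{1/2})$. Hence
$$\|(Z-n_\nu)Vu\|\le C_R,\qquad\|(H-\sigma_\nu)Vu\|\le C_R|n_\nu|^{1/2}.$$
Consider a point $(\sigma,n)\in\Lambda$ outside the window of radius $R'$. Either $|n-n_\nu|\ge R'/(2k+d+1)$, or it lies on a Landau level other than $k$. In the latter case we may assume $|n-n_\nu|\le R'$, so that $|\sigma-\sigma_\nu|\ge|n_\nu|$ for large $\nu$. It follows that $\|(1-\Pi')Vu\|\le C_R/R'+o(1)$.

The operator on the left-hand side generates the translation with velocity $w$, multiplied by a function of modulus one. We apply Duhamel's formula, then let $\nu\to\infty$ and $R'\to\infty$. ∎

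*Proof of Lemma 4.4.* We apply Lemma 4.1 to the operator $\mathcal G$ that represents the left-hand side on $\ell^2(\{|m|>N\})$, with $\mathbf A=(S(m),m)$. The constant $K$ does not depend on $q$ or $N$. Choose $j=J$ with $C_pK2^{-J}\le c_0/2$, and put $R=2^{J+1}$.

We have
$$S(m_0+m)-S(m_0)=\ell(m)+2Q(m_0,m)+Q(m).$$
Suppose that this is at most $R$ in modulus for $p$ independent lattice vectors $m$ of norm at most $R$. Then the linear form $Q(m_0,\cdot)$ is bounded in terms of $R$. So is $m_0$, because $Q$ is nondegenerate.

Hence, for $N$ large, the frequencies of $f_J$ lie in an affine hyperplane. The modulus of the corresponding sum is invariant along the normal direction, and (2.3) gives $\langle\mathcal Gf_J,f_J\rangle\ge c_0$. Thus $\gamma\ge c_0/2$. ∎

## 5 Proof of the upper bound on nilmanifolds: Theorem 1.2

By Lemma 3.1, $\sigma_\nu=(2k_\nu+d)|n_\nu|$ with $k_\nu\in\mathbb N$. After extraction we may assume that
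$$e_\nu=n_\nu/|n_\nu|\to e,\qquad k_\nu/|n_\nu|\to\kappa\in[0,\infty].$$
The upper bound follows from Propositions 2.2 and 2.4, together with Lemmas 5.2 and 5.3 below.

### 5.1 Bounded cyclotron radius

**Lemma 5.1.** *Let $\mathcal L_\nu$ be linear forms on $\mathbb R^p\times\mathbb R$ with $|\mathcal L_\nu(0,1)|\to\infty$. There are a subsequence and a linear form $\ell$ on $\mathbb R^p$ such that, for each $(m,j)\in\mathcal N\times\mathbb Z$, either $|\mathcal L_\nu(m,j)|\to\infty$ or $\mathcal L_\nu(m,j)\to\ell(m)$.*

*Proof.* By diagonal extraction, each $\mathcal L_\nu(m,j)$ has a limit in $[-\infty,\infty]$. The pairs with a finite limit form a subgroup, which contains no $(0,j)$ with $j\ne0$. So it is a graph over a subgroup of $\mathcal N$. The limit is additive on that subgroup, and hence extends to a linear form. ∎

**Lemma 5.2.** *Form the windows in the set $\Lambda^0=\{((2k+d)|n|,n):k\in\mathbb N,\ n\ne0\}$. If $\kappa<\infty$, then a subsequence is of transport type, is dispersive, or satisfies (2.5). If $k_\nu$ is constant, the sequence is of transport type.*

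*Proof.* A point $(s,m)\in W_\nu(R)$ lies on some level $k_\nu+j$, and
$$s=(2k_\nu+2j+d)|n_\nu+m|-(2k_\nu+d)|n_\nu|.$$
Since $\kappa<\infty$, the integer $j$ is bounded in terms of $R$. Expanding $|n_\nu+m|$ to second order gives
$$s=\mathcal L_\nu(m,j)+2j\,e\cdot m+\kappa\big(|m|^2-(e\cdot m)^2\big)+o(1),$$
where
$$\mathcal L_\nu(m,j)=(2k_\nu+d)\,e_\nu\cdot m+2|n_\nu|j.$$
In particular, $\mathcal L_\nu(m,j)$ is bounded. Only finitely many pairs $(m,j)$ can occur. Dividing by $|n_\nu|$, we therefore find $j=-\kappa\,e\cdot m$ for large $\nu$. There are three cases.

- If $k_\nu=k$ is constant, then $j=0$ and $s=(2k+d)\,e\cdot m+o(1)$. This is the transport type.
- If $k_\nu\to\infty$ and $\kappa=0$, then $j=0$. Dividing by $k_\nu$ gives $e\cdot m=0$, which is (2.5).
- If $\kappa>0$, Lemma 5.1 gives $s=\ell(m)+\kappa(|m|^2-3(e\cdot m)^2)+o(1)$. This quadratic form is nondegenerate. ∎

### 5.2 Large cyclotron radius

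When $\kappa=\infty$, the horizontal dynamics replaces the arithmetic of the spectrum. We use the following equidistribution theorem ([22]; see also [17] for nilmanifolds).

> For $q\in M$ and $\xi\in\mathfrak g$, there is a closed connected subgroup $G'\supset\exp(\mathbb R\xi)$ such that the orbit $q\exp(s\xi)$, $s\ge0$, has closure $qG'$ and is equidistributed for a $G'$-invariant probability measure on $qG'$.

**Lemma 5.3.** *If $\kappa=\infty$, the sequence is static.*

*Proof.* Fix $R$ and unit vectors $f_\nu\in\mathcal H_\nu(R)$. It suffices to show that every weak limit of $|f_\nu|^2dq$ is invariant under $\exp(\mathbb Re)$. Indeed, (2.3) then gives $\liminf\int\chi|f_\nu|^2\ge c_0$.

*First step: a semiclassical measure.* Put $h=\sigma_\nu^{-1/2}$, so that $h|n_\nu|\to0$. We identify $T^*M$ with $M\times\mathfrak v\times\mathfrak z$ by means of the left-invariant frame.

The functions $f_\nu$ are spectrally localized in $[0,2]$ for the elliptic operator $h^2(H+|Z|^2)$. They satisfy $(h^2H-1)f_\nu=O(h^2)$ and $hZf_\nu\to0$. By the standard properties of defect measures [24, Chapter 5], a subsequence has a semiclassical measure $\varpi$. It is a probability measure on $\{|\xi|=1,\ \zeta=0\}$, and it is invariant under the Hamiltonian flow of $|\xi|^2$. On $\{\zeta=0\}$, this flow is
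$$(q,\xi)\mapsto(q\exp(2s\xi),\xi).$$

*Second step: the direction rotates.* Let $Y_1,\dots,Y_l\in\mathfrak v$, and let $f_\lambda$ be a component of $f_\nu$, with $\lambda=(\sigma,n)$. The expectation of $[H,Y_1\cdots Y_l]$ in $f_\lambda$ vanishes. By Lemma 3.1, this means that
$$\sum_{i=1}^l\big\langle Y_1\cdots(J_{n/|n|}Y_i)\cdots Y_l\,f_\lambda,f_\lambda\big\rangle=0.$$
We multiply by $h^l$, replace $J_{n/|n|}$ by $J_e$ at a cost $o(1)$, and sum over $\lambda$. There are no cross terms, because the components have different frequencies $n$.

In the limit, $\int J_e\xi\cdot\nabla b(\xi)\,d\varpi=0$ for every polynomial $b$. So the $\xi$-marginal of $\varpi$ is invariant under the rotations $e^{\vartheta J_e}$.

Call a subspace of $\mathfrak v$ *rational* if it is spanned by vectors of the projected lattice. Let $\mathfrak w$ be rational. A rotation circle meets $\{\xi\in\mathfrak w:J_e\xi\notin\mathfrak w\}$ in at most two points, since otherwise $\mathfrak w$ would contain the plane of the circle. This set is therefore negligible.

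There are countably many rational subspaces. Hence, for $\varpi$-almost every $(q,\xi)$, the smallest rational subspace $\mathfrak w(\xi)$ containing $\xi$ also contains $J_e\xi$.

*Third step: conclusion.* Take such a point $(q,\xi)$, and let $G'$ be given by the equidistribution theorem. Projecting $qG'$ to the torus $M/\mathbb T^p$, we see that the Lie algebra of $G'$ projects onto $\mathfrak w(\xi)$. This Lie algebra therefore contains $[\xi,J_e\xi]$. That bracket equals $e$, because $\langle J_\zeta\xi,J_e\xi\rangle=\zeta\cdot e$ for all $\zeta$.

Consequently, for $\varphi\in C(M)$ and $s_0\in\mathbb R$, the time averages of $\varphi(q\cdot s_0e)-\varphi(q)$ along the flow tend to zero $\varpi$-almost everywhere. By invariance and dominated convergence, this function has zero integral. ∎

## 6 Proof of the upper bound on the Grushin cylinder: Theorem 1.3

By the symmetry $y\mapsto-y$, we may assume $n_\nu\to+\infty$. After extraction,
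$$r_\nu=n_\nu/\sqrt{\sigma_\nu}\to r\in[0,\infty].$$
The same limit holds for all points of a fixed window. By Propositions 2.2 and 2.4, it suffices to find a subsequence of one of the three kinds.

*First case: $r>1$.* By Proposition 3.4(1), each point of a window is within $o(1)$ of a point of $\Lambda^0$, with $d=p=1$ and the same $n$. The corresponding ratios $k/n$ are bounded. The conclusions of Lemma 5.2 are unaffected by such errors, so they hold for our sequence.

*Second case: $r<1$.* Put $h=\sigma_\nu^{-1/2}$ and
$$\mathcal A(\sigma,\eta)=\int_{-1}^1\sqrt{\sigma-\eta^2x^2}\,dx=\sqrt\sigma\,F(\eta/\sqrt\sigma).$$
Let $(s,m)\in W_\nu(R)$, and let $j$ be the difference between its index $k$ and that of $\lambda_\nu$. Proposition 3.4(2) and Taylor's formula give
$$\begin{aligned}\pi j&=\mathcal A(\sigma_\nu+s,n_\nu+m)-\mathcal A(\sigma_\nu,n_\nu)+o(h)\\&=F'(r_\nu)\,m+hD(r_\nu)\,s+\tfrac h2F''(r)\,m^2+o(h),\end{aligned}$$
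where $D(r)=\frac12\int_{-1}^1(1-r^2x^2)^{-1/2}dx>0$. Hence $j$ is bounded, and
$$s=\frac{\pi j-F'(r_\nu)\,m}{hD(r_\nu)}-\frac{F''(r)}{2D(r)}\,m^2+o(1).$$
Now $F''(r)=-\int_{-1}^1x^2(1-r^2x^2)^{-3/2}dx<0$. By Lemma 5.1, a subsequence is dispersive.

*Third case: $r=1$.* We show that the windows eventually contain only $m=0$, which is (2.5).

Suppose not. Then, for some $R$ and arbitrarily large $n$, there are indices $k,l$ and an integer $1\le m\le R$ such that
$$|\mu_l(n+m)-\mu_k(n)|\le R,\qquad\mu_k(n)/n^2\to1.\tag{6.1}$$
By (3.2), $0\le\mu_l'(\eta)\le2\eta$. Therefore $\mu_l(\eta)=\mu_k(n)+O(n)$ on $[n,n+m]$, and Proposition 3.4(3) applies there. It gives
$$\mu_l(n+m)-\mu_l(n)=mn(1+o(1)),\qquad\mu_l(n+m)-\mu_l(n)\le mn+\tfrac12m^2-c\,n^{1/3}.\tag{6.2}$$

By (6.1), $\mu_k(n)-\mu_l(n)=mn(1+o(1))$. So $j=k-l$ is positive, and it is bounded by Theorem 3.2. The gap asymptotics of Proposition 3.4(3) then force $m=2j$.

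We now use the exact constant in Theorem 3.2, which gives $\mu_k(n)-\mu_l(n)\ge2jn=mn$. Combined with (6.2), this yields
$$\mu_l(n+m)-\mu_k(n)\le\tfrac12m^2-c\,n^{1/3}\to-\infty.$$
This contradicts (6.1) and completes the proof. ∎

## 7 Proof of the lower bounds

We treat both models together, using wave packets in the ground level as in [5, 6, 8]. Lemmas 4.3 and 5.2 do not involve the observation set, and they remain valid for any $T>0$.

Let $T<L(\overline\omega)/d$. Some vertical segment of length $dT$, with origin $q_0$ and direction $e$, avoids $\overline\omega$. Hence $q_0$ has a neighbourhood $\mathcal U$ such that
$$(\mathcal U\cdot tde)\cap\omega=\emptyset\qquad(0\le t\le T).$$

Near the fibre of $q_0$ we use coordinates $(\xi,y)$, with $\xi$ small and $y\in\mathbb T^p$. They are given by $q_0\exp(\xi+y)$ on a nilmanifold, and by $(\xi,0)\cdot(y_0+y)$ on the cylinder, where $q_0=(0,y_0)$. Define
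$$g_n=e^{in\cdot y-|n||\xi|^2/4}\ \text{ on a nilmanifold},\qquad g_n=e^{iny-|n|\xi^2/2}\ \text{ on the cylinder}.$$
In both cases $Hg_n=d|n|g_n$. Let $\theta(\xi)$ be a cutoff equal to $1$ near $0$. Then $\theta g_n$ is a quasimode in $L^2_n$ with exponentially small error. By (2.1), after normalization it is within $o(1)$ of a single space $E_{(\sigma,n)}$, with $\sigma=d|n|+o(1)$.

Choose $n_\nu\in\mathcal N$ with $|n_\nu|\to\infty$ and $n_\nu/|n_\nu|\to e$. The corresponding sequence $\lambda_\nu$ is of transport type, with $w=de$. This follows from Lemma 5.2, combined on the cylinder with Proposition 3.4(1).

Given $\varepsilon>0$, take a trigonometric polynomial $\Theta(y)=\sum a_me^{im\cdot y}$ of norm $1$ in $L^2(\mathbb T^p)$, with mass at most $\varepsilon$ outside $\{y:q_0\cdot y\in\mathcal U'\}$. Here $\mathcal U'\Subset\mathcal U$ is a smaller neighbourhood of $q_0$. Then
$$\frac{\theta\sum a_mg_{n_\nu+m}}{\|\theta g_{n_\nu}\|}=\Theta(y)\,\frac{\theta g_{n_\nu}}{\|\theta g_{n_\nu}\|}+o(1)\qquad\text{in }L^2(M).$$
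This function is within $o(1)$ of a unit vector $f_\nu\in\mathcal H_\nu(R)$, where $R$ depends only on $\Theta$. Its mass outside $\mathcal U$ is at most $\varepsilon+o(1)$.

By Lemma 4.3,
$$\limsup_{\nu\to\infty}\int_0^T\!\!\int_\omega|u_\nu|^2\le T\varepsilon.$$
Since $\varepsilon$ is arbitrary, (1.1) fails. This completes the proofs of Theorems 1.2 and 1.3. ∎
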